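\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\OKPlus}{\mathcal{O}_K^+}
\newcommand{\UK}{\mathcal{U}_K}
\newcommand{\Norm}{\mathcal{N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\e}{\bm{e}}
\newcommand{\vu}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\vw}{\bm{w}}
\newcommand{\vz}{\bm{z}}

\title[Ternary forms over biquadratic fields: a short proof]{A short proof that no ternary quadratic form over a biquadratic field is universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

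\begin{document}

\begin{abstract}
Kr\'asensk\'y, Tinkov\'a and Zemkov\'a proved that a classical totally positive definite ternary quadratic form over the ring of integers of a totally real biquadratic field is never universal. We give a short proof of their theorem which needs no computer. A determinant identity turns universality into a statement about sums of two squares, and one estimate relative to a quadratic subfield contradicts this statement. The estimate misses only $\Q(\sqrt2,\sqrt5)$ and the fields containing $\sqrt3$, where an element of norm $9$ gives the contradiction instead.
\end{abstract}

\maketitle

\section{Introduction}

By Lagrange's theorem, the form $x^2+y^2+z^2+w^2$ represents every positive integer, and no positive definite form over $\Z$ does so with three variables. Over the ring of integers $\OK$ of a totally real field $K$, a totally positive definite form is called universal if it represents all totally positive elements of $\OK$. Here three variables may suffice: Maass \cite{Ma} found that $x^2+y^2+z^2$ is universal over $\Q(\sqrt5)$. Siegel \cite{Si} then showed that no sum of squares is universal over a totally real field other than $\Q$ and $\Q(\sqrt5)$.

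Kitaoka conjectured that universal classical ternary forms exist over finitely many fields only. Chan, Kim and Raghavan \cite{CKR} determined the quadratic ones, namely $\Q(\sqrt2)$, $\Q(\sqrt3)$ and $\Q(\sqrt5)$. The first result in degree four is the following theorem of Kr\'asensk\'y, Tinkov\'a and Zemkov\'a \cite[Theorem~1.1]{KTZ}, of which we give a new proof.

\begin{theorem}\label{Thm:Main}
Let $K$ be a totally real biquadratic field. Then no classical totally positive definite ternary quadratic form over $\OK$ is universal.
\end{theorem}

The original proof is a long case analysis, completed by computer searches through Gram matrices. Two more general theorems have appeared since. Kala, Kramer and Kr\'asensk\'y \cite{KKK} and Kramer and Kr\'asensk\'y \cite{KK} together cover all quartic fields; this route depends on a computer classification by Kala and Yatsyna \cite{KY2}. Very recently, Kala, Kominers, Oller and Yatsyna \cite{KKOY} proved Kitaoka's conjecture in full. They start from the main results of \cite{KKK} and Siegel's bound on traces, and then study indecomposable integers of minimal trace or norm and their behavior at the dyadic primes.

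Our proof is limited to biquadratic fields, but it relies on none of these results. Besides textbook algebraic number theory, it quotes only the integral bases of biquadratic fields \cite{Wi}. Let us call a totally positive $\mu\in\OK$ \emph{bare} if there is no nonzero $x\in\OK$ for which $\mu-x^2$ is totally positive or zero. The quadratic form enters only through the next statement.

\begin{theorem}\label{Thm:TwoSquares}
Let $K$ be a totally real field which admits a universal classical ternary form, and let $\mu\in\OK$ be bare.
\begin{enumerate}
\item If $\nu\in\OK$ is bare, then $\mu\nu$ is a sum of two squares in $\OK$.
\item If $\sqrt2\notin K$, then $2\mu$ is a sum of two squares in $\OK$.
\end{enumerate}
\end{theorem}

We prove it in Subsection~\ref{Subsec:TwoSquares}. Part (1) is not new: for nonsquare indecomposable elements, it is contained in \cite[Lemmas~4.1 and~4.2]{KKOY}, as is the identity \eqref{Eq:Key} behind it. The idea of letting the form represent a multiple of its own determinant appears already in \cite[Proposition~3.3]{KKK}. Part (2) is close to \cite[Theorem~1.2]{KKK}, which gives four squares, and to \cite[Proposition~4.4]{KKOY}, which gives two squares under different hypotheses and with a much longer proof.

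The main simplification is Lemma~\ref{Lemma:Close}, which takes the place of both the computations and the study of indecomposable integers. It is a relative version of the fact, due to Kala and Yatsyna \cite{KY1}, that all totally positive multiples of $2$ in $\Q(\sqrt n)$ are sums of squares only for $n=2,3,5$. Its test element is the one denoted by $\mathcal M$, $\mathcal S$ or $\mathcal T$ in \cite{KTZ}, but we never need to know whether this element decomposes or is a square. The arguments for the special fields also have precedents. Signatures of units are used in a similar way in the proof of \cite[Theorem~3.1(h)]{KKK}. For $\Q(\sqrt2,\sqrt5)$, we apply the valuation argument of \cite[Proposition~4.3]{KKOY} to an element taken from \cite[Table~1]{KTZ}.

Section~\ref{Sec:Prelim} fixes the notation, and Section~\ref{Sec:Idea} describes the strategy. The two tools are proved in Section~\ref{Sec:Prep}. Section~\ref{Sec:Main} treats the fields containing neither $\sqrt2$ nor $\sqrt3$, and Section~\ref{Sec:Special} treats the rest.

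\section{Preliminaries}\label{Sec:Prelim}

\subsection{Algebraic integers}
Let $K\subset\R$ be a totally real number field. We write $\alpha\prec\beta$ if $\sigma(\alpha)<\sigma(\beta)$ for all embeddings $\sigma\colon K\to\R$, and $\alpha\preccurlyeq\beta$ if $\alpha\prec\beta$ or $\alpha=\beta$. Put $\OKPlus=\{\alpha\in\OK : 0\prec\alpha\}$, and let $\Norm$ be the norm from $K$ to $\Q$. The groups of units, of totally positive units and of squares of units are $\UK\supseteq\UK^+\supseteq\UK^2$. The \emph{signature} of a nonzero element is the list of the signs of its images under the embeddings. Unless another field is named, a \emph{square} is the square of an element of $\OK$.

\subsection{Biquadratic fields}
For a square-free integer $n>1$, put
\[
(\theta_n,\omega_n)=
\begin{cases}
\bigl(1,\frac{1+\sqrt n}{2}\bigr) & \text{if } n\equiv1\pmod4,\\[2pt]
\bigl(2,\sqrt n\bigr) & \text{if } n\equiv2,3\pmod4.
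\end{cases}
\]
Thus $\omega_n$ is an algebraic integer which exceeds its conjugate by $\theta_n\sqrt n$.

A totally real biquadratic field $K$ has three quadratic subfields $\Q(\sqrt p)$, $\Q(\sqrt q)$, $\Q(\sqrt r)$, where $p,q,r>1$ are square-free and $pqr$ is a square in $\Z$. Up to order, the residues of $p,q,r$ modulo $4$ are $(1,1,1)$, $(2,1,2)$, $(2,3,2)$ or $(3,1,3)$.

\begin{convention}\label{Conv}
We choose the labels so that $p\equiv r\pmod4$ and $p<r$. If all three numbers are congruent to $1$ modulo $4$, we let $q$ be the smallest. In particular, $p\neq5$.
\end{convention}

By \cite[Theorem~2]{Wi}, an integral basis of $K$ is $\bigl(1,\omega_p,\omega_q,\frac{\sqrt p+\sqrt r}{2}\bigr)$ if $p\not\equiv1\pmod 4$, and $\bigl(1,\omega_p,\omega_q,\frac{1\pm\sqrt p+\sqrt q+\sqrt r}{4}\bigr)$ with a suitable sign otherwise. Hence every $x\in\OK$ has the form
\begin{equation}\label{Eq:Basis}
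x=\frac{\theta_p}{4}\bigl(a+b\sqrt p+c\sqrt q+d\sqrt r\bigr),\qquad a,b,c,d\in\Z,\quad b\equiv d\pmod2,
\end{equation}
where $c$ is even if $q\equiv3\pmod4$.

\subsection{Quadratic forms}
A classical totally positive definite ternary form is a map $Q(\vz)=\vz^{\mathrm T}G\vz$ on $\OK^3$, where the symmetric matrix $G$ has entries in $\OK$ and is positive definite in every embedding. Its bilinear form $B(\vu,\vw)=\vu^{\mathrm T}G\vw$ takes values in $\OK$, and its determinant $\Delta=\det G$ lies in $\OKPlus$. It is \emph{universal} if $\OKPlus\subseteq Q(\OK^3)$.

\subsection{Bare integers}\label{Subsec:Bare}
In the above notation, $\mu\in\OKPlus$ is bare if $x=0$ is the only $x\in\OK$ with $x^2\preccurlyeq\mu$. A bare element is never a sum of squares. On the other hand, every $\alpha\in\OKPlus$ can be written as
\begin{equation}\label{Eq:Greedy}
\alpha=x_1^2+\dots+x_k^2+\mu,\qquad k\geq0,\quad x_i\in\OK,\quad \mu\text{ bare or zero}.
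\end{equation}
To see this, subtract nonzero squares for as long as the remainder stays totally positive or zero. The process stops, because the trace is a nonnegative integer which drops at each step.

\begin{lemma}\label{Lemma:Small}
Let $K$ be a totally real field.
\begin{enumerate}
\item If $[K:\Q]=4$, then every nonsquare $\mu\in\OKPlus$ with $\Norm(\mu)<16$ is bare.
\item If $\sqrt2\notin K$ and $x\in\OK$ satisfies $x^2\preccurlyeq2$, then $x^2\in\{0,1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both facts are standard. (1) Otherwise $\mu=x^2+\beta$ with $x^2,\beta\in\OKPlus$. Then $4x^2\beta\preccurlyeq\mu^2$, so $\Norm(\mu)^2\geq4^4$.

(2) All conjugates of $x^2-1$ lie in $[-1,1]$, and their product is an integer. So $x^2-1\in\{0,\pm1\}$, and $x^2=2$ is excluded.
\end{proof}

\section{Idea of the proof}\label{Sec:Idea}

Suppose that a biquadratic field $K$ has a universal ternary form. Theorem~\ref{Thm:TwoSquares} supplies a small multiplier $\lambda$, one of $1$, $2$ and $2+\sqrt2$, which turns all bare elements into sums of squares. By \eqref{Eq:Greedy}, every element of $\OKPlus$ is then a sum of terms $x^2$ and $x^2/\lambda$.

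Write $K=F(\sqrt n)$ for a quadratic field $F$ containing $\lambda$, and apply this to the smallest totally positive element of $\omega_n+\Z$. At least one of the integers $x$ lies outside $F$. Its conjugates have size $O(n^{1/4})$. But for a suitable $F$, the difference between an integer outside $F$ and its conjugate over $F$ has size at least $\sqrt n$ in some embedding. With exact constants, the two bounds are incompatible for every $n\notin\{2,3,5\}$.

\section{Preparation for the proof}\label{Sec:Prep}

\subsection{Sums of two squares}\label{Subsec:TwoSquares}

\begin{proof}[Proof of Theorem~\ref{Thm:TwoSquares}]
Let $Q$ be the universal form. Choose $\e\in\OK^3$ with $Q(\e)=1$, and put $L=\{\vu\in\OK^3 : B(\e,\vu)=0\}$. Since $\vz-B(\e,\vz)\e\in L$ for all $\vz\in\OK^3$, every element of $\OKPlus$ equals $x^2+Q(\vu)$ for some $x\in\OK$ and $\vu\in L$. For a bare element, $x=0$.

For $\vu,\vw\in L$, put $[\vu,\vw]=\det(\e,\vu,\vw)\in\OK$. The Gram determinant of $\e,\vu,\vw$ is $\Delta[\vu,\vw]^2$, that is,
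\begin{equation}\label{Eq:Gram}
Q(\vu)Q(\vw)=B(\vu,\vw)^2+\Delta[\vu,\vw]^2.
\end{equation}

Now fix $\vv,\vw\in L$ and $t\in\OK$ with $\Delta=t^2+Q(\vv)$ and $\mu=Q(\vw)$. By \eqref{Eq:Gram},
\[
\Delta[\vw,\vv]^2\preccurlyeq\mu\,Q(\vv)\preccurlyeq\mu\Delta .
\]
As $\mu$ is bare, $[\vw,\vv]=0$. Hence $\vv=\xi\vw$ for some $\xi\in K$, and $\Delta=t^2+\xi^2\mu$. We substitute this into \eqref{Eq:Gram} and use $\xi[\vu,\vw]=[\vu,\vv]$ to obtain
\begin{equation}\label{Eq:Key}
\bigl(Q(\vu)-[\vu,\vv]^2\bigr)\mu=B(\vu,\vw)^2+\bigl(t[\vu,\vw]\bigr)^2\qquad\text{for all }\vu\in L.
\end{equation}

(1) Take $\vu\in L$ with $Q(\vu)=\nu$. Then $[\vu,\vv]=0$ for the same reason as $[\vw,\vv]=0$, and \eqref{Eq:Key} is the claim.

(2) It suffices to find $z\in\OK$ such that $(2-z^2)\mu$ is a sum of two squares. Indeed, then $z^2\preccurlyeq2$, so $z^2\in\{0,1\}$ by Lemma~\ref{Lemma:Small}(2), and $z^2=1$ is impossible because $\mu$ is bare.

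Representing $2$ and using the same lemma, we find $\vu\in L$ with $Q(\vu)\in\{1,2\}$. If $Q(\vu)=2$, then $z=[\vu,\vv]$ works by \eqref{Eq:Key}. If $Q(\vu)=1$, then \eqref{Eq:Gram} gives $Q(\vz)=B(\vu,\vz)^2+\Delta[\vu,\vz]^2$ for all $\vz\in L$, so every element of $\OKPlus$ is a sum of two squares and $\Delta$ times a square. In particular, $\mu=\Delta s^2$ and $2\Delta=x^2+y^2+\Delta z^2$ for some $s,x,y,z\in\OK$. Therefore $(2-z^2)\mu=(sx)^2+(sy)^2$.
\end{proof}

\subsection{An integer close to its conjugate}

\begin{lemma}\label{Lemma:Close}
Let $K=F(\sqrt n)$ be a totally real biquadratic field, where $F$ is a quadratic field and $n\geq6$ is a square-free integer. Denote by $x\mapsto x'$ the nontrivial automorphism of $K/F$. Suppose that $\lambda\in F$ is totally positive and that $\lambda\mu$ is a sum of squares for every bare $\mu\in\OK$. Then there are $x\in\OK\setminus F$ and $\kappa\in\{1,\lambda\}$ such that
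\[
(x-x')^2\prec\theta_n n\,\kappa.
\]
\end{lemma}

\begin{proof}
Choose $\alpha\in\omega_n+\Z$ with $0<\alpha'<1$. Then $\alpha=\alpha'+\theta_n\sqrt n$, so $\alpha\in\OKPlus\setminus F$. By \eqref{Eq:Greedy} and the hypothesis, $\alpha$ is a sum of terms $x^2/\kappa$ with $x\in\OK$ and $\kappa\in\{1,\lambda\}$. In at least one of them, $x\notin F$. For this term we have $x^2\preccurlyeq\kappa\alpha$, and hence also $(x')^2\preccurlyeq\kappa\alpha'$. Every embedding $\sigma$ fixes or swaps $\alpha$ and $\alpha'$, so
\[
|\sigma(x-x')|\leq|\sigma(x)|+|\sigma(x')|\leq\rho\sqrt{\sigma(\kappa)},\qquad\text{where }\rho=\sqrt{\alpha}+\sqrt{\alpha'}.
\]

It remains to check that $\rho^2<\theta_n n$. The number $\delta=\sqrt\alpha-\sqrt{\alpha'}$ satisfies $\rho\delta=\theta_n\sqrt n$ and $\rho<\delta+2$. If $\rho\geq\sqrt{\theta_n n}$, then $\delta\leq\sqrt{\theta_n}$, and thus $\sqrt{\theta_n n}<\sqrt{\theta_n}+2$. For $\theta_n=1$ this says $n<9$, so $n=5$. For $\theta_n=2$ it says $n<(1+\sqrt2)^2<6$. Both contradict $n\geq6$.
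\end{proof}

\section{Proof in the main cases}\label{Sec:Main}

From now on, $K$ is a totally real biquadratic field, and we assume for contradiction that it admits a universal classical ternary form. In this section, let $\sqrt2,\sqrt3\notin K$. Then $p\geq6$ by Convention~\ref{Conv}.

We claim that Lemma~\ref{Lemma:Close} applies with $F=\Q(\sqrt q)$, $n=p$ and $\lambda=\theta_p$. For a bare $\mu$, Theorem~\ref{Thm:TwoSquares}(2) gives $2\mu=y^2+z^2$ with $y,z\in\OK$, which settles the case $\theta_p=2$. If $\theta_p=1$, then $2$ is unramified in $K$. Hence $(y\pm z)^2\in2\OK$ implies $y\pm z\in2\OK$, and $\mu=\bigl(\frac{y+z}{2}\bigr)^2+\bigl(\frac{y-z}{2}\bigr)^2$ is a sum of squares. (So in this case there are no bare elements at all.)

The lemma yields $x\in\OK\setminus F$ with $(x-x')^2\prec\theta_p^2\,p$. By \eqref{Eq:Basis},
\[
x-x'=\frac{\theta_p}{2}\bigl(b\sqrt p+d\sqrt r\bigr),
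\]
where $b$ and $d$ have the same parity and are not both zero. Thus $|b|+|d|\geq2$. The embeddings of $K$ change the signs of $\sqrt p$ and $\sqrt r$ independently, so one conjugate of $x-x'$ equals
\[
\frac{\theta_p}{2}\bigl(|b|\sqrt p+|d|\sqrt r\bigr)\geq\theta_p\sqrt p.
\]
This is a contradiction.

\section{Proof in the special cases}\label{Sec:Special}

We keep the assumption that $K$ admits a universal classical ternary form.

\subsection{\texorpdfstring{$\sqrt3\in K$}{sqrt3 in K}}\label{Subsec:3}
By Theorem~\ref{Thm:TwoSquares}(1), a product of two bare elements is never bare. The nonsquares in $\UK^+$ are bare by Lemma~\ref{Lemma:Small}(1), so the product of any two of them is a square. Hence $[\UK^+:\UK^2]\leq2$.

Every unit of $K$ has norm $+1$, since its norm has the form $a^2-3b^2$ with $a,b\in\Z$, and $-1$ is not a square modulo $3$. So units can only have the eight signatures with an even number of minus signs, and $[\UK:\UK^+]\leq8$. But $[\UK:\UK^2]=16$ by Dirichlet's unit theorem, so both bounds are attained. Thus there is a nonsquare $\ve\in\UK^+$, and there is a unit $\eta$ with the same signature as $\sqrt3$.

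The elements $\mu=\eta\sqrt3$ and $\ve\mu$ are totally positive of norm $9$. If either were a square, then $3\OK$ would be the fourth power of an ideal. The prime $3$ would then ramify in all three quadratic subfields and divide each of $p,q,r$, which is impossible as $pqr$ is a square in $\Z$. By Lemma~\ref{Lemma:Small}(1), the elements $\ve$, $\mu$ and $\ve\mu$ are therefore all bare, a contradiction.

\subsection{\texorpdfstring{$\sqrt2\in K$}{sqrt2 in K}}\label{Subsec:2}
Here $p=2$, $q$ is odd and $r=2q$. Put $F=\Q(\sqrt2)$ and $\lambda=2+\sqrt2$. If $\lambda=(y+z\sqrt q)^2$ with $y,z\in F$, then $yz=0$, and the norm of $\lambda$ from $F$ to $\Q$ is a square in $\Q$. But this norm is $2$. So $\lambda$ is a nonsquare with $\Norm(\lambda)=4$, and it is bare by Lemma~\ref{Lemma:Small}(1).

Let $q\geq7$. By Theorem~\ref{Thm:TwoSquares}(1), Lemma~\ref{Lemma:Close} applies with $n=q$; let $x$ and $\kappa$ be as in its conclusion. By \eqref{Eq:Basis}, we have $x-x'=(c+d\sqrt2)\sqrt q$, with $c$ even if $\theta_q=2$. Hence $(x-x')^2=\theta_q q\,y^2$ for a nonzero $y\in\Z[\sqrt2]$, and so $y^2\prec\kappa$. This is impossible for $\kappa=1$ because $\Norm(y^2)\geq1$, and for $\kappa=\lambda$ because $\lambda$ is bare.

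The case $q=3$ belongs to Subsection~\ref{Subsec:3}, so only $q=5$ is left.

\subsection{The remaining biquadratic field}
Let $K=\Q(\sqrt2,\sqrt5)$, keep $F$ and the bare element $\lambda$ from Subsection~\ref{Subsec:2}, and put
\[
\mu=2+(1+\sqrt2)\,\frac{1+\sqrt5}{2}.
\]
Its conjugate $\mu'$ over $F$ satisfies $\mu+\mu'=5+\sqrt2$ and $\mu\mu'=3$. Both numbers are totally positive, so $\mu\in\OKPlus$. Moreover, $\Norm(\mu)=9$, and $\mu$ is not a square because $3$ is not a square in $F$. Thus $\mu$ is bare, and Theorem~\ref{Thm:TwoSquares}(1) gives $y,z\in\OK$ with
\[
\lambda\mu=y^2+z^2\equiv(y+z)^2\pmod{2\OK}.
\]
Let $v$ be the normalized valuation at a prime of $K$ above $2$. Since $2$ ramifies in $F$ but not in $\Q(\sqrt5)$, we have $v(2)=2$. Also $v(\lambda)=v(\sqrt2)=1$, and $v(\mu)=0$ because $\mu$ divides $3$. The congruence now forces $2v(y+z)=1$. This last contradiction proves Theorem~\ref{Thm:Main}. \qed

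\section*{Open questions}
The proof of Theorem~\ref{Thm:TwoSquares} lets the form represent its own determinant. For a classical ternary lattice which is not free, only a determinant ideal is available, and we do not know how to replace this step. No other part of the argument refers to the form. Does Theorem~\ref{Thm:TwoSquares} hold for such lattices? A positive answer would give the biquadratic case of the lattice version of Kitaoka's conjecture stated in \cite[Conjecture~1.2]{KK}.

\end{document}
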